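\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\ee}{\mathbf e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On monohedral tilings without Bragg peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider tilings of $\R^d$ by congruent copies of a single polyhedron and ask whether the shape alone can exclude Bragg diffraction. We show that it can, in every dimension $d\ge5$. There is a polyhedron with connected interior which tiles $\R^d$, and such that no tiling by it has a Bragg peak away from the origin, however the tile is decorated with scatterers. For even $d$ the tile is also strongly aperiodic. Its copies are forced to form lattice sheets over the triangles of a planar pinwheel tiling. The choice of lattice carries the matching rules, and the sheets are rotated or shifted against each other by irrational amounts.
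\end{abstract}

\maketitle

\section{Introduction}

If congruent copies of one shape fill space, how well ordered can the tiling be made? Hilbert's eighteenth problem asked whether there is always a tiling with a transitive symmetry group, and the later ``einstein'' problem asked whether there is always a periodic one. Both answers are negative. In crystallography, however, long-range order is now recognized by Bragg peaks in the diffraction pattern, and periodicity is not required; see \cite{Hof,BG}. The corresponding question is whether every shape that tiles admits a tiling with a Bragg peak other than the trivial one at the origin. It belongs to the general problem, discussed by Socolar and Taylor \cite{ST2}, of which kinds of structure can be forced by which prototiles.

For finite sets of prototiles the answer is negative, by Radin's matching rules for the pinwheel tiling \cite{Rad}; see \cite{MPS} for the diffraction. For a single tile, all the examples known to us do have Bragg peaks. The Socolar--Taylor tile \cite{ST1}, the hat \cite{hat} and the spectre \cite{spectre} have pure point diffraction \cite{LM,BGS,BGMS}. The strongly aperiodic solid of Tsiokos \cite{Ts}, the translational tiles of \cite{GT2,OA,DL} and the polyominoes of \cite{poly} are all placed on a lattice, and a subset of positive density in a lattice has peaks on the dual lattice. The closest approach is the Schmitt--Conway--Danzer tile \cite{Da}, whose tilings are stacks of lattice layers twisted by an irrational angle. Baake and Frettl\"oh \cite{BF} proved that many of these tilings have no peaks off the axis of the stack, but that all of them have peaks on the axis, because the layers are equally spaced.

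In this paper we answer the question in the negative for every $d\ge5$. We construct a polyhedron $T\subset\R^d$ with connected interior which tiles space and has the following property. Put any compactly supported finite measure on the tile and copy it to all tiles of any tiling by $T$, reflections allowed. Then the Fourier--Bohr coefficients of the resulting measure vanish, uniformly, at every non-zero frequency. For even $d$, every tiling by $T$ moreover has a finite symmetry group. This is Theorem~\ref{th-main}.

The copies of $T$ assemble into \emph{sheets}, each of which is close to a product of a triangle with $\R^{d-2}$. The tiles of one sheet occupy a coset of a lattice from a prescribed finite list, and this lattice serves as a label of the triangle. Neighbouring sheets fit only if their labels match, which lets us impose Radin's rules. The rotations of the triangles act on $\R^{d-2}$ as well, and this removes the peaks that the lattices would otherwise produce. The restriction $d\ge5$ has a simple source. A half-turn preserves every planar lattice, so we use a third coordinate in the sheets to stop a triangle from matching its own rotated copy.

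Several ingredients are borrowed. Merging a system of tiling equations into one tile is an idea of Greenfeld and Tao \cite{GT1,GT2}. Such tiles were made connected by Greenfeld and Kolountzakis \cite{GK}, and our use of mutually adjacent pieces follows Kim \cite{Kim}. Small keys that fix the relative position of tiles are standard, see e.g.\ \cite{Da,Ts}, and twisted lattices come from the Schmitt--Conway--Danzer tile. The only substantial result that we use without proof is the existence of matching rules for the pinwheel.

The paper is organized as follows. Section~\ref{sec-prelim} contains the facts we need about diffraction and pinwheel tilings. In Section~\ref{sec-marked} we put the matching rules in a convenient form. In Section~\ref{sec-lattices} we find tiling equations whose solutions are the cosets of prescribed lattices (Proposition~\ref{prop-lattices}). In Section~\ref{sec-tile} we build the tile and describe its tilings (Theorem~\ref{th-structure}). The main theorem is proved in Section~\ref{sec-main}, which ends with what remains open. A routine geometric lemma is proved in the Appendix.

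\section{Preliminaries}\label{sec-prelim}

\subsection{Tilings and diffraction}
A \emph{polyhedron} in $\R^d$ is a finite union of $d$-simplices. A \emph{tiling by} a polyhedron $T$ is a set $\cG$ of isometries such that the sets $gT$, $g\in\cG$, cover $\R^d$ and have pairwise disjoint interiors. A \emph{decoration} is a finite complex measure $\nu$ with compact support. It defines the translation bounded measure
$$\mu=\sum_{g\in\cG}g_*\nu .$$
An \emph{autocorrelation} $\gamma$ of $\mu$ is a vague limit of $|Q|^{-1}\mu|_Q*\widetilde{\mu|_Q}$ along a sequence of cubes $Q$ whose sides tend to infinity. The \emph{Bragg peaks} are the atoms of $\widehat\gamma$. We write $e(t)=e^{2\pi it}$. The following is a version of a result of Hof \cite{Hof}.

\begin{lemma}\label{lem-hof}
Suppose that, uniformly over cubes $Q$ of side $R$,
\begin{equation}\label{eq-FB}
R^{-d}\int_Q e(-\xi\cdot x)\,d\mu(x)\to0\quad\text{as }R\to\infty .
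\end{equation}
Then $\widehat\gamma(\{\xi\})=0$ for every autocorrelation $\gamma$ of $\mu$.
\end{lemma}

\begin{proof}
For continuous $f$ with compact support, $\int|\widehat f|^2d\widehat\gamma$ is a limit of averages of $|\mu*f|^2$. Take $f(x)=e(\xi\cdot x)(b_R*b_R)(x)$, where $b_R$ is the normalized indicator of a cube of side $R$. Then $\widehat f(\xi)=1$, so $\widehat\gamma(\{\xi\})\le\|\mu*f\|_\infty^2$, and this tends to zero by \eqref{eq-FB}.
\end{proof}

It suffices to check \eqref{eq-FB} for cubes of one orientation. Indeed, any large cube is a union of smaller cubes of that orientation and a boundary layer.

\subsection{Pinwheel tilings}
Let $\Delta\subset\C$ be the triangle with vertices $0,2,i$, and put
$$\alpha=\arctan\tfrac12,\qquad \omega=\frac{2-i}{2+i}=e^{-2i\alpha}.$$
Since $\omega$ is not an algebraic integer, $\alpha/\pi$ is irrational. Let $g$ be a similarity. The triangle $g\Delta$ has \emph{handedness} $+1$ if $g$ preserves orientation, and $-1$ otherwise. Its \emph{frame} is the direction of its legs modulo $\pi/2$, and its \emph{grid} is the set $g(\Z[i])$.

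The triangle with vertices $0,5,4+2i$ is the union of five copies of $\Delta$, with vertex sets
$$\{0,2,2+i\},\quad\{2,4,2+i\},\quad\{4,2+i,4+i\},$$
$$\{2+i,4+i,4+2i\},\quad\{4,5,4+2i\}.$$
This is Conway's dissection, and it applies to every triangle similar to $\Delta$. If the parent has handedness $\epsilon$ and frame $\phi$, then two children have handedness $\epsilon$, three have handedness $-\epsilon$, and all have frame $\phi-\epsilon\alpha$. The grid of the parent is contained in the grid of each child.

It will be convenient to let the tiles be copies of $2\Delta$. A \emph{supertile of order} $n$ is a patch of $5^n$ such tiles obtained by dissecting a triangle $n$ times. A tiling is \emph{hierarchical} if, for every $n$, its tiles can be partitioned into supertiles of order $n$. The \emph{turning number} $t$ of a tile in a supertile of order $n$ is the sum of the handednesses of its $n$ ancestors. If the supertile has frame $\phi$, the tile has frame $\phi-t\alpha$.

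We divide the boundary of a tile into four \emph{segments}: the hypotenuse, the short leg and the two halves of the long leg.

\begin{lemma}\label{lem-seg}
In a supertile, every segment which does not lie on the boundary is a segment of two tiles.
\end{lemma}

\begin{proof}
All turning numbers have the same parity. So the directions of the legs lie in one coset of $2\alpha\Z+\frac\pi2\Z$, and the directions of the hypotenuses lie in its translate by $\alpha$, which is a different coset. Consider a maximal straight interval made of sides of tiles and not lying on the boundary. Each of its two banks is partitioned into whole sides, and these sides are either all legs or all hypotenuses. Hence both banks are divided into segments of the same length, starting from the same endpoint.
\end{proof}

\begin{theorem}[Radin \cite{Rad}; see also Goodman-Strauss \cite{GS}]\label{th-radin}
There are a finite set of labels, a number $\rho>0$, and an isometry-invariant rule restricting the patch of labelled tiles that meet an open disc of radius $\rho$, with the following property. Labelled tilings by copies of $2\Delta$ obeying the rule exist, and all of them are hierarchical.
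\end{theorem}

By Lemma~\ref{lem-seg}, we can take a limit of central parts of large supertiles in such a tiling. This gives a labelled tiling $\cP_0$ which obeys the rule and in which every segment is a segment of two tiles. We fix it from now on. It has finitely many patches of each radius, up to congruence.

The \emph{subdivision} of $2\Delta$ consists of the four copies of $\Delta$ with vertex sets
$$\{0,2,2+i\},\quad\{2,4,2+i\},\quad\{0,i,2+i\},\quad\{i,2i,2+i\}.$$
All four have the frame of $2\Delta$, and there are two of each handedness.

\subsection{Exponential sums}
Write $\dot g$ for the linear part of an affine map $g$. Let $\Gamma$ be the group of the maps $x\mapsto i^j\omega^kx$ and $x\mapsto i^j\omega^k\bar x$. The integer $k$ is determined by the map and will be called its \emph{index}.

\begin{lemma}\label{lem-turn}
If $\beta\notin\pi\Z$, then the average of $e^{i\beta t}$ over the tiles of a supertile of order $n$ tends to zero as $n\to\infty$.
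\end{lemma}

\begin{proof}
Let $Z_n^\epsilon$ be the average for a supertile of handedness $\epsilon$. Then
$$Z_n^\epsilon=e^{i\beta\epsilon}\bigl(\tfrac25Z_{n-1}^\epsilon+\tfrac35Z_{n-1}^{-\epsilon}\bigr).$$
Square the matrix of this recursion. Since $e^{i\beta}\ne e^{-i\beta}$, each entry is strictly smaller in modulus than the same entry for $\beta=0$. So the square is a strict contraction in the maximum norm.
\end{proof}

\begin{prop}\label{prop-sums}
Let $\{g_u\Delta\}$ be the subdivision of a hierarchical tiling $\cP$. Suppose that all $\dot g_u$ lie in $\Gamma$, and let $k_u$ be the index of $\dot g_u$. In the sums below, $u$ runs over the triangles contained in a square of side $R$, and the estimates are uniform in the square.

{\rm(i)} If $\beta\notin\Z$, then $\sum_ue(\beta k_u)=o(R^2)$.

{\rm(ii)} If $\xi\in\R^2\setminus\{0\}$, then
$$\sum_{r\in\Gamma}\Bigl|\sum_{u:\ \dot g_u=r}e(\xi\cdot g_u(0))\Bigr|=o(R^2).$$

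{\rm(iii)} The tiling $\cP$ has no non-zero translational period.
\end{prop}

By (i) and Weyl's criterion, the points $\omega^{k_u}$ are equidistributed on the unit circle, uniformly in the square. In particular, every level set of $k_u$ has density zero.

\begin{proof}
(i) Within a supertile, $k_u$ equals $t/2$ plus a constant. Cover the square by supertiles of order $n$, apply Lemma~\ref{lem-turn}, and let first $R$ and then $n$ tend to infinity.

(ii) For a subdivided supertile $S$ of order $j$, in any position, let $\Phi(S)$ be the double sum in (ii), taken over the triangles of $S$ and over all their linear parts. It does not change when $S$ is translated. At most $8(j+1)$ linear parts $r$ occur. For each of them the points $g_u(0)$ form a uniformly separated set $E_r$ of diameter $O(5^{j/2})$. By the decay of the Bessel function,
\begin{align*}
\int_0^{2\pi}\Bigl|\sum_{x\in E_r}e(\xi\cdot e^{i\phi}x)\Bigr|^2d\phi
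&\le C\sum_{x,x'\in E_r}(1+|x-x'|)^{-1/2}\\
&\le C'\,5^{3j/4}\,\#E_r .
\end{align*}
Since $\sum_r\#E_r=4\cdot5^j$, the Cauchy--Schwarz inequality shows that the mean of $\Phi(S)$ over the rotations of $S$ is $O(j^{1/2}5^{7j/8})$.

Let $\Phi_j(\phi)$ be the sum of $\Phi$ over the eight translation classes of supertiles of order $j$ with frame $\phi$. This is a continuous function. By Lemma~\ref{lem-turn} with $\beta\in4\alpha\Z\setminus\{0\}$, the frames of the supertiles of order $j$ inside a supertile of order $n$ become equidistributed as $n\to\infty$, uniformly in its position. Hence the upper limit of $R^{-2}$ times the sum in (ii) is at most
$$C\,5^{-j}\int_0^{\pi/2}\Phi_j(\phi)\,d\phi=O(j^{1/2}5^{-j/8}).$$
Now let $j\to\infty$.

(iii) Suppose that $x\ne0$ is a period. If $n$ is large, then most tiles lie in the same supertile of order $n$ as their translates by $x$. The grids of two such tiles are parallel, and both contain the grid of the supertile, so they coincide. Thus $x\in2\omega^k\Z[i]$, where $k$ is the index of the tile. This can hold for only finitely many $k$, because there are finitely many Gaussian integers of a given modulus. The tiles with these indices have density zero, a contradiction.
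\end{proof}

\section{Marked triangles}\label{sec-marked}

We divide the boundary of $\Delta$ into four directed intervals, called \emph{ports}. Ports $1,2,3$ are the images of $[0,1]$ under
$$h_1(x)=i\bar x,\qquad h_2(x)=1-\bar x,\qquad h_3(x)=1+x .$$
Thus port $1$ is the short leg, directed away from the right angle, and ports $2,3$ are the halves of the long leg, directed away from its midpoint. Each $h_P$ maps the upper half-plane to the side containing $\Delta$. Port $4$ is the hypotenuse, directed from $2$ to $i$.

\begin{defi}
A tiling by copies of $\Delta$ is \emph{regular} if every port of a tile coincides with a port of another tile, and coinciding ports on legs have the same direction. A \emph{marking} of $\Delta$ assigns to each of its three sides a \emph{colour} in $\{\pm1\}^m$ and an \emph{arrow} pointing along the side. A regular tiling by marked triangles is \emph{valid} if any two sides sharing a port have opposite colours and arrows pointing the same way.
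\end{defi}

\begin{prop}\label{prop-marked}
For some $m$ there is a set $\cL$ of markings which admits a valid tiling, and such that every valid tiling is the subdivision of a hierarchical tiling. The latter is determined by the markings.
\end{prop}

\begin{proof}
For each segment $\sigma$ of $\cP_0$ choose an isometry $f_\sigma$ which takes $\sigma$ into the real axis and its midpoint to $0$. This amounts to choosing a direction and an upper side for $\sigma$. Let $\cP_0(\sigma)$ be the labelled patch of tiles within distance $2\rho+3$ of the midpoint, and call $f_\sigma(\cP_0(\sigma))$ the \emph{type} of $\sigma$. A \emph{collared tile} is a labelled tile of $\cP_0$ together with the types, directions and upper sides of its four segments. There are finitely many types, and finitely many collared tiles up to congruence.

For each class of collared tiles we mark the four triangles of its subdivision. Each of the three inner sides gets an arrow, a colour $c$ in one adjacent triangle, and the colour $-c$ in the other. Here $c$ is reserved for this side of this class. An outer side lies in a segment $\sigma$. Its arrow is the direction of $\sigma$, and its colour is $c$ or $-c$ according to whether the tile is on the upper or the lower side of $\sigma$. Here $c$ is reserved for the type of $\sigma$; a hypotenuse type has two colours, one for its first half and one for its second half. We take $m$ large enough for all the reserved colours to be distinct, even up to sign. Let $\cL$ be the set of markings obtained.

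In the subdivision of $2\Delta$, every segment on a leg consists of two ports directed away from its midpoint. It follows that the subdivision of $\cP_0$ is regular, and it is valid by construction.

Conversely, consider a valid tiling. Two sides with opposite inner colours which share a port must coincide. For long legs this is because ports start at the midpoint. The arrow then fixes the position of the neighbour. So the triangles group uniquely into subdivided collared tiles, which form a tiling $\cP$. In the same way, the outer colours show that every segment of $\cP$ is a segment of two tiles, and that both assign it the same type, direction and upper side.

For each tile $U$ of $\cP$ choose a congruent copy $\cP_U$ of $\cP_0$ containing $U$ as a collared tile. Let $B$ be an open disc of radius $\rho$. If $U$ and $U'$ share a segment which meets $B$, then $\cP_U$ and $\cP_{U'}$ have the same labelled tiles meeting $B$, by the definition of the type. Any two tiles meeting $B$ are joined by a chain of such pairs. Hence all the tiles of $\cP$ meeting $B$ belong to one $\cP_U$. So $\cP$ obeys the rule of Theorem~\ref{th-radin} and is hierarchical.
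\end{proof}

\section{Lattices and tiling equations}\label{sec-lattices}

We write $A\oplus F=\Z^D$ if every element of $\Z^D$ is uniquely a sum of an element of $A$ and an element of $F$.

Let $I$ be a finite set of \emph{variables}. Suppose that each $j\in I$ has an odd prime $p_j$ and a homomorphism $\chi_j:\Z^D\to\F_{p_j}$, and that each prime $p$ which occurs has a homomorphism $\zeta_p:\Z^D\to\F_p$. We assume that, for each $p$, the forms $\zeta_p$ and $\chi_j$ with $p_j=p$ are linearly independent. Let $N$ be the product of the distinct primes, and let $X=\prod_j\F_{p_j}$. For $a\in\{\pm1\}^I$ define
$$\pi_a(v)=\bigl(\chi_j(v)-a_j\zeta_{p_j}(v)\bigr)_{j\in I}\in X,\qquad L(a)=\ker\pi_a .$$
The lattices $L(a)$ are distinct. Each contains $N\Z^D$ and has index $\#X$.

A \emph{clause} is a condition $(a_{j_1},\dots,a_{j_r})\ne(b_1,\dots,b_r)$, where $r\ge2$, $b_l=\pm1$, and the primes $p_{j_1},\dots,p_{j_r}$ are distinct. Let $\cA\subset\{\pm1\}^I$ be a non-empty set defined by clauses. Let $\cF$ be the family of all sets $F\subset\{0,\dots,2N-1\}^D$ which are mapped bijectively onto $X$ by $\pi_a$ for every $a\in\cA$.

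\begin{prop}\label{prop-lattices}
A set $A\subset\Z^D$ satisfies $A\oplus F=\Z^D$ for all $F\in\cF$ if and only if it is a coset of $L(a)$ for some $a\in\cA$. Moreover, there is $F_0\in\cF$ which contains $0$ and on which all $\zeta_p$ vanish.
\end{prop}

\begin{proof}
Cosets are solutions by the definition of $\cF$. Put $Y=\prod_p\F_p$. By independence and the Chinese remainder theorem, $(\chi,\zeta):\Z^D\to X\times Y$ is onto. Let $K$ be its kernel, and let $F_0\subset\{0,\dots,N-1\}^D$ be a set of representatives for $X\times\{0\}$ containing $0$. Then $F_0\in\cF$.

Let $A$ be a solution. In $F_0$ we may replace $0$ by any $k\in K\cap\{0,\dots,2N-1\}^D$ and stay in $\cF$. Comparing the two tilings gives $A+k=A$. These vectors generate $K$, so $A$ is the preimage of a set $\bar A\subset X\times Y$.

The maps $\pi_a$ descend to $X\times Y$. Call $E\subset X\times Y$ \emph{good} if every $\pi_a$, $a\in\cA$, maps it bijectively onto $X$. A good set lifts to a member of $\cF$, so $\bar A\oplus E=X\times Y$. Taking $E=X\times\{0\}$, we see that
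$$\bar A=\{(\varphi(y),y):y\in Y\}$$
for some $\varphi:Y\to X$. Let $\mathbf x_j\in X$ and $\mathbf y_p\in Y$ be the coordinate vectors.

Fix $j$, and put $p=p_j$ and $X_j=\{x\in X:x_j=0\}$. For a prime $q\ne p$ we have $\pi_a(0,\mathbf y_q)\in X_j$. So $X\times\{0\}$ remains good if its subset $X_j\times\{0\}$ is replaced by $X_j\times\{\mathbf y_q\}$. Comparing the two tilings, we find that
$$\bar A+(X_j\times\{0\})=\{(x,y):x_j=\varphi_j(y)\}$$
is invariant under $(0,\mathbf y_q)$. Thus $\varphi_j$ is a function of $y_p$ alone.

For $c\in\F_p\setminus\{\pm1\}$, the subgroup generated by $X_j\times\{0\}$ and $(c\,\mathbf x_j,\mathbf y_p)$ is good. So no two points of $\bar A$ differ by one of its elements. This means that every chord of the graph of $\varphi_j$ in $\F_p^2$ has slope $1$ or $-1$. Among the three chords joining three points of the graph, two have the same slope, so the points are collinear. Therefore $\varphi_j$ is affine, with some slope $a_j=\pm1$. We have shown that $A$ is a coset of $L(a)$ for some $a\in\{\pm1\}^I$.

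It remains to check that $a$ satisfies each clause defining $\cA$. We use a cyclic construction similar to the pseudo unique sink orientations of \cite{BoG}. Reading $l$ modulo $r$, let $\delta_l(x)=1$ if $x_{j_{l+1}}=0$, and $\delta_l(x)=0$ otherwise. Let $E$ be the set of the points
$$\Bigl(x-\sum_l\delta_l(x)\,b_l\,\mathbf x_{j_l},\ \sum_l\delta_l(x)\,\mathbf y_{p_{j_l}}\Bigr),\qquad x\in X .$$
For any $a'\in\{\pm1\}^I$, the image of this point under $\pi_{a'}$ has $j_l$-th coordinate
$$x_{j_l}-(a'_{j_l}+b_l)\,\delta_l(x).$$
Each of its other coordinates is $x_j$ plus a function of $\delta_1(x),\dots,\delta_r(x)$.

If $a'$ satisfies the clause, then $a'_{j_l}+b_l=0$ for some $l$. From the image we can then recover $x_{j_l}$, then $x_{j_{l-1}}$, and so on round the cycle, and finally all of $x$. Hence $E$ is good. If $a$ violated the clause, the choices $(x_{j_l})_l=0$ and $(x_{j_l})_l=(-2b_l)_l$, with suitable other coordinates, would give two points of $E$ with the same image under $\pi_a$. This contradicts $\bar A\oplus E=X\times Y$.
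\end{proof}

\section{Construction of the tile}\label{sec-tile}

\subsection{The action on the sheets}
Fix $d\ge5$ and put $D=d-2$. We write $\R^d=\C\times V$, where $V=\R^D$ has points $v=(y,z,s)$. Here $y=v_1+iv_2\in\C$, the complex vector $z$ has $\lfloor D/2\rfloor-1$ coordinates, and the real coordinate $s$ is present only for odd $D$. So the last real coordinate $v_D$ is either $s$ or the imaginary part of a coordinate of $z$.

Put $\tau=\sqrt2$. We define an action $\psi$ of $\Gamma$ on $V$ by isometries. Multiplication by $i$, multiplication by $\omega$, and complex conjugation send $(y,z,s)$ to
$$(iy,z,s),\qquad(\omega y,\omega z,s+2\tau),\qquad(\bar y,\bar z,-s),$$
respectively. The first two maps commute, the first has order four, and the third is an involution which inverts both. So this is an action. Let $\kappa$ be the third map, and let $\iota(y,z,s)=(-y,z,s)$. Then
\begin{equation}\label{eq-signs}
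\begin{aligned}
\kappa&:(v_1,v_2,v_D)\mapsto(v_1,-v_2,-v_D),\\
\iota&:(v_1,v_2,v_D)\mapsto(-v_1,-v_2,v_D).
\end{aligned}
\end{equation}
A planar isometry $g$ with $\dot g\in\Gamma$ lifts to the isometry $\hat g=(g,\psi(\dot g))$ of $\R^d$.

To each port $P$ we attach an affine map $\Theta_P$ of $V$:
\begin{align*}
\Theta_P&=\psi(\dot h_P)^{-1}\qquad(P=1,2,3),\\
\Theta_4(y,z,s)&=\bigl((2+i)y,(2+i)z,s-\tau\bigr).
\end{align*}
The lattice $\dot\Theta_P\Z^D$ has index a power of $5$ in $\Z^D$. The points of $Z_P=\Theta_P^{-1}\Z^D$ are the \emph{sites} of $P$. They form a $\Z^D$-invariant set.

For each site $q\in Z_P$ we define an isometry $\phi_{P,q}$ of $\R^d$. It takes the origin to $(m_P,q)$, where $m_P$ is the midpoint of the port. For $P\le3$ its linear part is $(\dot h_P,\psi(\dot h_P))$. For $P=4$ its linear part multiplies the planar coordinate $x$ by $(i-2)/\sqrt5$, multiplies $y$ and $z$ by $(2-i)/\sqrt5$, and fixes $s$. Near the origin, $\phi_{P,q}$ takes $\{\operatorname{Im}x\ge0\}$ to $\Delta\times V$. We also need the commuting involutions
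$$J_\kappa(x,v)=(\bar x,\kappa v),\qquad J_\iota(x,v)=(-x,\iota v).$$

Suppose that port $P$ of $\Delta$ coincides with port $P'$ of a neighbour $g\Delta$, as in a regular tiling. On the legs this means $g(h_{P'}(x))=h_P(\bar x)$. On the hypotenuse, $g$ is either the reflection in it, with $\dot g(x)=\omega\bar x$, or the half-turn about its midpoint. We call these isometries \emph{gluings}. Put $\theta=\iota$ for the half-turn about the midpoint of the hypotenuse, and $\theta=\kappa$ for all other gluings. Thus $\theta=\kappa$ exactly when the two ports have the same direction. The definitions give
$$\Theta_P\,\psi(\dot g)\,\Theta_{P'}^{-1}=\theta ,$$
and hence
\begin{equation}\label{eq-glue}
\hat g\,\phi_{P',q'}=\phi_{P,q}\,J_\theta\qquad\text{whenever }\ \Theta_Pq=\theta\,\Theta_{P'}q' .
\end{equation}

\subsection{Markings as lattices}
Take $\cL$ and $m$ from Proposition~\ref{prop-marked}. Choose distinct primes greater than $5$: a leg prime and a hypotenuse prime for each $l=0,\dots,m$, and one prime for each $\lambda\in\cL$. For a port $P$ and $\epsilon=\pm1$ define
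\begin{align*}
H_{P,l}(\epsilon)&=\{w\in\Z^D:w_1\equiv\epsilon w_D\}\qquad(1\le l\le m),\\
H_{P,0}(\epsilon)&=\{w\in\Z^D:w_2\equiv\epsilon w_D\}.
\end{align*}
The congruences are modulo the $l$-th leg prime if $P\le3$, and modulo the $l$-th hypotenuse prime if $P=4$.

For a marking $\lambda$, let $\epsilon_{P,l}(\lambda)$, $l\ge1$, be the $l$-th coordinate of the colour of the side containing $P$. Let $\epsilon_{P,0}(\lambda)$ be $1$ if the arrow of this side has the direction of $P$, and $-1$ otherwise. By \eqref{eq-signs}, markings $\lambda$ on $\Delta$ and $\lambda'$ on $g\Delta$ match at the common port if and only if
\begin{equation}\label{eq-match}
H_{P,l}(\epsilon_{P,l}(\lambda))=\theta\,H_{P',l}(\epsilon_{P',l}(\lambda'))\qquad(0\le l\le m).
\end{equation}

We now choose the data of Section~\ref{sec-lattices}. There is a variable $a_{P,l}$ for each $P\in\{1,3,4\}$ and each $l$, whose congruence is $\dot\Theta_Pv\in H_{P,l}(a_{P,l})$. There is also a variable $a_\lambda$ for each $\lambda\in\cL$, whose congruence is $v_1\equiv a_\lambda v_D$ modulo the prime of $\lambda$.

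For $P=1,2,3$, the coordinates $(w_1,w_2,w_D)$ of $w=\Theta_Pv$ are, respectively,
\begin{equation}\label{eq-coords}
(v_2,v_1,-v_D),\qquad(-v_1,v_2,-v_D),\qquad(v_1,v_2,v_D).
\end{equation}
So at a leg prime we can take $\zeta=v_D$, and the two forms $\chi_j$ are $v_1$ and $v_2$ up to sign. At a hypotenuse prime, $\zeta$ and $\chi_j$ are two coordinates of $\dot\Theta_4v$, and $\dot\Theta_4$ is invertible modulo that prime. Hence the independence assumption holds.

We impose the following clauses: some $a_\lambda$ equals $1$; no two of the $a_\lambda$ equal $1$; and if $a_\lambda=1$, then $a_{P,l}=\epsilon_{P,l}(\lambda)$. Their solutions correspond bijectively to the markings $\lambda\in\cL$. Denote the lattices by $L_\lambda$, and take $\cF$ and $F_0$ from Proposition~\ref{prop-lattices}. For all four ports,
$$\dot\Theta_PL_\lambda\subset H_{P,l}(\epsilon_{P,l}(\lambda)).$$
For $P=2$ this follows from the case $P=3$ and \eqref{eq-coords}, since these two ports lie on the same side and have opposite directions.

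Choose representatives $E_P$ for $\Z^D/\dot\Theta_P\Z^D$. Since $5\nmid N$, the set $NE_P$ is again a set of representatives. Define $G_P\subset Z_P$ by
$$\Theta_PG_P=\dot\Theta_PF_0+NE_P .$$
The last coordinate of each point of $\Theta_PG_P$ vanishes modulo all the primes of $P$. Therefore the set
$$G_{P,l}^+=\{q\in G_P:\Theta_Pq\in H_{P,l}(\epsilon)\}$$
does not depend on $\epsilon$. Put $G_{P,l}^-=G_P\setminus G_{P,l}^+$. For every coset $A=v+L_\lambda\subset\Z^D$ we obtain $A\oplus G_P=Z_P$ and
\begin{equation}\label{eq-read}
\Theta_P(A+G_{P,l}^+)=\dot\Theta_Pv+H_{P,l}(\epsilon_{P,l}(\lambda)).
\end{equation}

\subsection{The pieces}
Let $Q_0\subset V$ be a translate of $[0,1]^D$ with no sites on its boundary. Choose $\delta<1/10$ so small that the closed $\delta$-balls about the distinct sites in $Q_0$ are disjoint, lie in the interior of $Q_0$, and cover less than half of it.

Inside the ball of radius $\delta$ about the origin of $\R^d$ we choose the following sets. First, $C_l^+$ and $C_l^-=-C_l^+$, for $0\le l\le m$, are small axis-parallel cubes centred on the $v_2$-axis. Both $J_\kappa$ and $J_\iota$ interchange $C_l^+$ and $C_l^-$. Second, $K$ and $K'$ are thin simplices in $\{\operatorname{Im}x\ge0\}$, each with a facet in $\{\operatorname{Im}x=0\}$. We require the cubes and the six simplices
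$$K,\quad J_\kappa K,\quad K',\quad J_\kappa K',\quad J_\iota K',\quad J_\kappa J_\iota K'$$
to be pairwise disjoint.

We modify the prism $\Delta\times V$ near each point $(m_P,q)$, using the chart $\phi_{P,q}$. We remove the cubes, and we call their images \emph{cavities}. If $P\le3$, we remove $K$ and add $J_\kappa K$. If $P=4$, we remove $K'$ and $J_\kappa J_\iota K'$, and we add $J_\kappa K'$ and $J_\iota K'$. Let $\Sigma$ be the closure of the resulting set. It is $\Z^D$-periodic. By \eqref{eq-glue}, for each gluing $g$ the sets $\Sigma$ and $\hat g\Sigma$ fit together along the common port, leaving exactly the cavities empty.

A removed simplex will be called a \emph{pit}, an added one a \emph{spike}, and the vertex opposite to the attaching facet the \emph{tip}. Let $\ee_1,\dots,\ee_D$ be the standard basis of $V$. Solid angles are normalized so that the full angle is $1$.

\begin{lemma}\label{lem-pieces}
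For every $M$ one can choose $K,K'$ and polyhedra $W_1,\dots,W_M$ with connected interiors such that the following hold.

{\rm(a)} The sets $W_j+t$, $t\in\Z^D$, tile $\Sigma$. The pits and spikes at the sites in $Q_0$ belong to $W_1$.

{\rm(b)} Each $W_j$ shares a $(d-1)$-dimensional part of its boundary with every cavity at a site in $Q_0$, and with every $W_k\pm\ee_n$.

{\rm(c)} For all $j,k,n$ and each sign, $W_j$ has a pit which is filled by a spike of $W_k\pm\ee_n$.

{\rm(d)} Consider $K$, $K'$ and the simplices in {\rm(c)}. Their tangent cones at the tips have no non-trivial symmetries, and their solid angles are distinct and lie in an interval $(\varepsilon,2\varepsilon)$. At every point of a set $W_j$ or $C_l^\pm$, other than the tip of a spike, the solid angle exceeds $2\varepsilon$.
\end{lemma}

The proof is in the Appendix. Choose a large discrete cube $B\subset\Z^D$ which contains all the members of $\cF$, and such that $Q_0+B$ contains all the sets $G_P$. Let $F_1,\dots,F_M$ list the members of $\cF$ and the translates $F_0+t$, $t\in B$. We define
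$$T=\bigcup_{j=1}^M(W_j+F_j)\ \cup\ \bigcup_{P,\,l,\,\pm}\ \bigcup_{q\in G_{P,l}^\pm}\phi_{P,q}(C_l^\pm).$$
The polyhedra in this union have disjoint interiors. We call the translates of the $W_j$ \emph{body pieces}, and the cubes \emph{plugs}.

The interior of $T$ is connected. Indeed, $\bigcup_jF_j=F_0+B$ is a connected subset of $\Z^D$ with more than one point. By (b), any two body pieces at neighbouring points of this set are adjacent, and every plug is adjacent to a body piece.

\subsection{Tilings by $T$}

\begin{theorem}\label{th-structure}
{\rm(i)} The polyhedron $T$ tiles $\R^d$.

{\rm(ii)} Let $\cG$ be a tiling by $T$ which contains the identity. Then there are a valid tiling $\{g_u\Delta\}$, with markings $\lambda_u\in\cL$ and with $\dot g_u\in\Gamma$, and vectors $t_u\in V$, such that $\cG$ consists of the maps
\begin{equation}\label{eq-placements}
(x,v)\mapsto\hat g_u(x,\,v+t_u+\ell),\qquad\ell\in L_{\lambda_u}.
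\end{equation}
If $d$ is odd, the $s$-coordinate of each $t_u$ is an integer.
\end{theorem}

\begin{proof}
(i) Take a valid tiling containing $\Delta$. Each $g_u$ is a product of gluings, so $\dot g_u\in\Gamma$. Use the maps \eqref{eq-placements} with $t_u=0$. Since $L_\lambda\oplus F_j=\Z^D$, the body pieces tile the sets $\hat g_u\Sigma$. These sets cover everything except the cavities.

Consider triangles $u,u'$ with a common port, corresponding sites $q,q'$ as in \eqref{eq-glue}, and an index $l$. There are two cavities there. The tiles over $u$ supply exactly one plug to this pair, and in the chart of $u$ it is $C_l^+$ precisely when $q\in L_{\lambda_u}+G_{P,l}^+$. The same holds for $u'$, and the change of chart interchanges $C_l^+$ and $C_l^-$. Hence both cavities are filled exactly once if and only if
\begin{equation}\label{eq-plugs}
q\in L_{\lambda_u}+G_{P,l}^+\iff q'\in L_{\lambda_{u'}}+G_{P',l}^+ .
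\end{equation}
This holds by \eqref{eq-read} and \eqref{eq-match}.

(ii) Cut all the tiles into body pieces and plugs. This gives a locally finite tiling of $\R^d$. At the tip of a pit, the other pieces must fill a solid angle less than $2\varepsilon$. By (d), exactly one other piece is present there, and it has the tip of a spike with the same solid angle at this point. The two cones coincide, and as they have no symmetries, this fixes the position of the spike.

By (c), every body piece therefore belongs to a family
$$\{h(W_j+t):1\le j\le M,\ t\in\Z^D\}$$
of pieces of the tiling, where $h$ is an isometry. We call this family a \emph{sheet}. Its union is $h\Sigma$. Since the body pieces have no symmetries, two sheets with a common piece coincide.

Next consider the pit $h\phi_{P,q}K$ of a sheet, or $h\phi_{4,q}K'$ if $P=4$. It is filled by a spike of a sheet $h'\Sigma$, with
$$h'\phi_{P',q'}J_\theta=h\phi_{P,q}.$$
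Here either $P,P'\le3$ and $\theta=\kappa$, or $P=P'=4$ and $\theta\in\{\kappa,\iota\}$. By \eqref{eq-glue}, we have $h^{-1}h'(x,v)=\hat g(x,v+t)$, where $g$ is a gluing and $\dot\Theta_{P'}t\in\Z^D$. In particular, the two sheets fit at all the sites of this port, and the $s$-coordinate of $t$ is an integer.

Start with the sheet $\Sigma$ and pass repeatedly to neighbours. We obtain sheets $h_u\Sigma$ with
$$h_u(x,v)=\hat g_u(x,v+t_u'),$$
where $\dot g_u\in\Gamma$ and the $s$-coordinate of $t_u'$ is an integer. By the choice of $\delta$, each of them contains the product of $g_u\Delta$ with a periodic open subset of $V$ of density greater than $1/2$. Any two such subsets intersect. So the triangles of distinct sheets have disjoint interiors. The union of these triangles is closed, and its boundary lies in the locally finite set of endpoints of ports. Hence the union is the whole plane, and $\{g_u\Delta\}$ is a regular tiling.

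The sheets $h_u\Sigma$ thus cover everything except the cavities. The cavities are disjoint small cubes, so there is no room for another sheet. Every element of $\cG$ is therefore a map $(x,v)\mapsto h_u(x,v+t)$, with $t$ in some set $A_u\subset\Z^D$.

Each body piece of a sheet belongs to exactly one tile, so $A_u\oplus F_j=\Z^D$ for all $j$. By Proposition~\ref{prop-lattices}, $A_u$ is a coset of some $L_{\lambda_u}$. This gives \eqref{eq-placements}.

Finally, the cavities at the common port of $u$ and $u'$ can receive plugs only from these two sheets. So \eqref{eq-plugs} holds with $A_u,A_{u'}$ in place of the lattices. Corresponding sites are now related by $\Theta_Pq=\theta\,\Theta_{P'}q'+w$, for a fixed $w\in\Z^D$. By \eqref{eq-read}, the two subgroups in \eqref{eq-match} have a common coset, and hence they are equal. So the marked tiling is valid.
\end{proof}

\section{Absence of Bragg peaks; aperiodicity}\label{sec-main}

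\begin{theorem}\label{th-main}
For every $d\ge5$ there is a polyhedron $T\subset\R^d$ with connected interior which tiles $\R^d$ and has the following properties.

{\rm(i)} For every tiling by $T$, every decoration and every $\xi\in\R^d\setminus\{0\}$, the convergence \eqref{eq-FB} holds. Consequently, there is no Bragg peak away from the origin.

{\rm(ii)} If $d$ is even, every tiling by $T$ has a finite symmetry group.
\end{theorem}

\begin{proof}
Let $T$ be the tile of Section~\ref{sec-tile}.

(i) After applying an isometry, we may assume that $\cG$ contains the identity, so that Theorem~\ref{th-structure} applies. It is enough to treat a unit mass at a point $(x^0,v^0)$, with estimates uniform for this point in a bounded set. The general case follows by integration.

Write $\xi=(\xi',\eta)\in\C\times V$, and let $Q=Q'\times Q''$ be an axis-parallel cube of side $R$. The integral in \eqref{eq-FB} equals
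\begin{equation}\label{eq-sum}
\sum_{u:\ g_u(x^0)\in Q'}e(-\xi'\cdot g_u(x^0))\,I_u,\qquad
I_u=\sum_{v\in\Lambda_u\cap Q''}e(-\eta\cdot v),
\end{equation}
where $\Lambda_u=\psi(\dot g_u)(v^0+t_u+L_{\lambda_u})$. There are $O(R^2)$ terms, and $|I_u|\le CR^D$. If $w$ is a period of $\Lambda_u$ with $|w|\le N\sqrt D$, then shifting the sum $I_u$ by $w$ gives
\begin{equation}\label{eq-period}
|e(\eta\cdot w)-1|\,|I_u|\le CR^{D-1}.
\end{equation}
The constants do not depend on $u$. We distinguish three cases.

\emph{Case 1: some complex coordinate $\eta_*$ of $\eta$ is non-zero.} Since $N\Z^D\subset L_{\lambda_u}$, the set $\Lambda_u$ has a period $w$ which equals $N\omega^{k_u}$ in this coordinate and is zero in the others. Then
$$\eta\cdot w=N\operatorname{Re}(\bar\eta_*\omega^{k_u}).$$
The points $\omega^{k_u}$ are uniformly equidistributed on the circle, and $N\operatorname{Re}(\bar\eta_*e^{i\phi})$ is an integer at only finitely many points $e^{i\phi}$. Hence the uniform upper density of the triangles with $|e(\eta\cdot w)-1|<c$ tends to zero as $c\to0$. For fixed $c$, the other triangles contribute $O(R^{d-1})$ by \eqref{eq-period}. So \eqref{eq-sum} is $o(R^d)$.

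\emph{Case 2: $d$ is odd and $\eta=(0,0,\eta_D)$ with $\eta_D\notin\Z$.} For odd $d$, all the forms $\zeta_p$ are reductions of $v_D$, and the forms $\chi_j$ involve only $v_1$ and $v_2$. By the Chinese remainder theorem, each $L_\lambda$ contains a vector with $v_D=1$ and with the other coordinates in $[0,N)$. The corresponding period of $\Lambda_u$ has $\eta\cdot w=\pm\eta_D$. So \eqref{eq-sum} is $O(R^{d-1})$ by \eqref{eq-period}.

\emph{Case 3: $\eta=0$, or $d$ is odd and $\eta=(0,0,n)$ with $n\in\Z$.} Put $n=0$ if $\eta=0$. Let $\epsilon_u$ be the handedness of $g_u\Delta$. Since the $s$-coordinate of $t_u$ is an integer, the character $e(-\eta\cdot v)$ is constant on $\Lambda_u$, and
$$I_u=e\bigl(-n\epsilon_uv^0_D-2n\tau k_u\bigr)\,\frac{R^D}{\#X}+O(R^{D-1}).$$
Here we have used that all the lattices $L_\lambda$ have the same index.

If $\xi'\ne0$, then up to $O(R^{d-1})$ the sum \eqref{eq-sum} equals
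$$\frac{R^D}{\#X}\sum_ue(-\xi'\cdot g_u(0))\,f(\dot g_u),$$
where $f$ is a function on $\Gamma$ of modulus one. This is $o(R^d)$ by Proposition~\ref{prop-sums}(ii).

If $\xi'=0$, then $n\ne0$. The four triangles of a subdivided tile have the same index, and there are two of each handedness. So up to $O(R^{d-1})$ the sum \eqref{eq-sum} equals
$$\frac{R^D}{\#X}\cos(2\pi nv_D^0)\sum_ue(-2n\tau k_u).$$
This is $o(R^d)$ by Proposition~\ref{prop-sums}(i), because $\tau$ is irrational.

We have proved \eqref{eq-FB}. The statement about Bragg peaks follows from Lemma~\ref{lem-hof}.

(ii) The symmetry group of the tiling is discrete, and the stabilizer of a tile is finite. If the group is infinite, then by Bieberbach's theorem it contains an element $S$ of infinite order. The powers of $S$ act freely on the tiles, so we can choose the isometries $\cG$ representing the tiles with $S\cG=\cG$. After a change of coordinates, $\cG$ contains the identity. Then $S\in\cG$, so $S$ is the product of a planar isometry $g$ and an isometry of $V$.

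By \eqref{eq-placements}, the set $\cG$ determines the lattices $L_{\lambda_u}$, and hence the markings. So $g$ preserves the valid tiling and the hierarchical tiling which it determines. By Proposition~\ref{prop-sums}(iii), $g$ has finite order. Replacing $S$ by a power, we may assume that $g$ is the identity.

Now $S$ permutes the maps \eqref{eq-placements} for each fixed $u$. Therefore $S$ is the translation by a vector of $V$ which lies in $(\omega^{k_u}\Z[i])^{D/2}$ for every $u$. The index $k_u$ takes infinitely many values, so this vector is zero. This contradicts the choice of $S$.
\end{proof}

\begin{remark}
For odd $d$, each tiling in Theorem~\ref{th-structure} is invariant under translation by $N\ee_D$. It has no Bragg peak in that direction all the same, because the sheets are displaced by the amounts $2\tau k_u$, which are equidistributed modulo one.
\end{remark}

\begin{remark}
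As in \cite{BF}, every tile carries the same decoration. We make no claim about weights which depend on the neighbours of a tile, or about eigenvalues of the tiling dynamical system. Nor do we claim that $T$ is a topological ball.
\end{remark}

Our construction does not reach the lowest dimensions, and there the problem remains open.

\medskip
\noindent{\bf Question.} {\em Does Theorem~\ref{th-main}{\rm(i)} hold for $d=2$, $3$ or $4$?}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem-pieces}]
At first we ignore the pits and spikes. Let $W$ be the closure of $\Delta\times Q_0$ with the cavities removed. It is a polyhedral ball. We choose distinct points in flat parts of its boundary and give each a number from $1$ to $M$. On the wall of each cavity we take one point with each number. For all $j,k,n$ we take a point of $W\cap(W+\ee_n)$ with number $j$, and we give its translate by $-\ee_n$ the number $k$.

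For each $j\ge2$, join the points with number $j$ by a polygonal tree which otherwise lies in the interior of $W$. Since $d\ge3$, the trees can be taken disjoint. Let $W_2,\dots,W_M$ be thin regular neighbourhoods of the trees, avoiding the points with number $1$ and the places reserved for the copies of $K$ and $K'$. Let $W_1$ be the closure of the rest. Its interior is connected, because the trees have codimension at least two. This gives (b).

We now make the pits and spikes at the sites. In addition, for all $j,k,n$ and each sign, we transfer a small simplex from $W_j$ to $W_k\pm\ee_n$, with one facet in their common boundary, and we repeat this $\Z^D$-periodically. If the simplices are small and disjoint, then (a) and (c) hold, while (b) and the connectedness of the interiors are preserved.

To obtain (d), fix a $(d-1)$-simplex $\sigma\subset\R^{d-1}$ with distinct edge lengths and with the origin in its interior. Let every simplex used be similar to the one with base $t\sigma\times\{0\}$ and tip $(0,1)$, for some small $t>0$. For small $t$ the angles between the edges at the tip are all distinct, so the cone has no symmetries. As $t\to0$, the solid angle at the tip decreases continuously and strictly to zero.

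All the other solid angles of the pieces stay bounded away from zero. Indeed, along a spike they approach those of the prism $\sigma\times\R$, at the base of a spike they are at least $1/2$, and at a point of a pit they are at least $1/4$. Elsewhere they do not depend on $t$. It remains to take a small $\varepsilon$, and to give the simplices listed in (d) different values of $t$ with tip angles in $(\varepsilon,2\varepsilon)$.
\end{proof}

\end{document}
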